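\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\SFT}{\mathcal{X}}
\newcommand{\Past}{\mathrm{Past}}
\newcommand{\Nil}{\mathrm{Nil}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Deciding Transitivity, Pre-injectivity and Expansivity of\\ Group Cellular Automata on Arbitrary Group Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
B\'eaur and Kari proved that several properties of group cellular automata on group shifts over $\Z^d$ are decidable, and asked whether pre-injectivity, transitivity and mixing are decidable too. We show that all three are. We also decide expansivity, positive expansivity and strong transitivity, and we compute the topological entropy exactly. The earlier algorithms for these problems apply to full shifts. Ours apply to every group shift, over every finite group and in every dimension. Except for strong transitivity, they also apply when $\Z^d$ is replaced by any virtually polycyclic group. The main tool is a filtration of the group of space-time diagrams whose factors come from a finite, computable list of one-dimensional group shifts. From this list we obtain a number $k$ such that a surjective automaton $F$ is transitive if and only if the map $x\mapsto F^k(x)x^{-1}$ is onto. This map need not be a homomorphism, but its image is of finite type and can be constructed.
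\end{abstract}

\section{Introduction}

A group shift is a closed, translation invariant subgroup $X$ of $G^{\Z^d}$, where $G$ is a finite group. A group cellular automaton is a continuous endomorphism $F$ of $X$ that commutes with translations. B\'eaur and Kari~\cite{BK} showed that projections and homomorphic images of group shifts can be effectively constructed. They deduced that injectivity, surjectivity, nilpotency, periodicity, equicontinuity and sensitivity of $F$ are decidable. For transitivity and mixing they could only semi-decide the negative instances. They asked whether pre-injectivity is decidable \cite[Question~1]{BK}, and whether transitivity and mixing are \cite[Question~2]{BK}.

Much has since been proved for the full shift $X=G^{\Z^d}$, where pre-injectivity is the same as surjectivity. Castronuovo, Dennunzio and Margara decide transitivity and mixing~\cite{CDMtrans}, expansivity~\cite{CDMexp} and strong transitivity~\cite{CDMstrong}. Positive expansivity is settled in~\cite{DFM,CDMdivide}, and Castronuovo, Dennunzio, Kari and Margara compute the entropy~\cite{CDKM}. The main method in these works is to decompose the alphabet $G$ so as to reach full shifts over simpler groups. They also exploit facts particular to full shifts: the entropy is zero or infinite when $d\geq 2$, and strong transitivity forces $G$ to be abelian. Both facts fail on general group shifts (Examples~\ref{ex:ledrappier} and~\ref{ex:heisenberg}).

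In this paper we remove the restriction to full shifts. For a given group cellular automaton on a given group shift, over $\Z^d$ or over any other virtually polycyclic group, we prove that
\begin{itemize}
\item transitivity and mixing are decidable (Theorem~\ref{thm:transitive}),
\item pre-injectivity is decidable (Theorem~\ref{thm:preinjective}),
\item the topological entropy is infinite or the logarithm of an integer, and it can be computed exactly (Theorem~\ref{thm:entropy}),
\item expansivity and positive expansivity are decidable (Theorem~\ref{thm:expansive}).
\end{itemize}
Over $\Z^d$ we also decide strong transitivity (Theorem~\ref{thm:strong}). The first two items answer both questions of~\cite{BK}.

Our method is to well-order the cells. For a cell $u$ we consider the space-time diagrams that are trivial, at all times, in all earlier cells. Their columns at $u$ form a one-dimensional group shift $C_u$. Only finitely many different $C_u$ occur, and we can compute which one occurs where (Lemma~\ref{lem:columns}). Entropy and expansivity are determined from this table. For transitivity the table bounds the period of a possible obstruction. The question then becomes whether a single map $x\mapsto F^k(x)x^{-1}$ is onto. Its image is the orbit of a constant configuration under a group shift, and we extend the main lemma of~\cite{BK} from homomorphic images to such orbits (Lemma~\ref{lem:main}).

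Several ingredients have earlier sources. The use of space-time diagrams and traces, and the induction on slices, come from~\cite{BK}. Salo~\cite{Salo} extended the constructions of~\cite{BK} to polycyclic groups and to the larger class of avoshifts. Our sets $\Past(u)$ are among his inductive intervals, and his theorem also implies that our orbits are of finite type. In one dimension such orbits were studied in~\cite{SMT}. A filtration with finitely many types of factors is the idea behind Hall's generic freeness lemma~\cite{Hall}. The map $x\mapsto F^k(x)x^{-1}$ is modelled on Lang's map~\cite{Lang}, and Willis~\cite{Willis} used its surjectivity for ergodic automorphisms of profinite groups.

Section~\ref{sec:prelim} fixes the terminology and recalls the classical results we need. Section~\ref{sec:shifts} contains the effective constructions on group shifts. Section~\ref{sec:ca} applies them to cellular automata, one family of properties at a time.

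\section{Preliminaries}
\label{sec:prelim}

\subsection*{Symbolic dynamics}

Let $\Gamma$ be a virtually polycyclic group with identity $e$. Its elements are the \emph{cells}. The group is fixed, although for $\Gamma=\Z^d$ our algorithms are uniform in $d$. For a finite alphabet $A$, the space $A^\Gamma$ of \emph{configurations} has the product topology and the \emph{translations} $\tau^u(x)_v=x_{uv}$. A \emph{subshift} is a closed subset invariant under all translations. For $E\subseteq\Gamma$ we write $X|_E=\{x|_E\mid x\in X\}$. A \emph{subshift of finite type} (SFT) is a set
\[
\SFT(D,P)=\{x\in A^\Gamma\mid \tau^u(x)|_D\in P\text{ for all }u\in\Gamma\},
\]
where $D\subseteq\Gamma$ is finite and $P\subseteq A^D$. To give or to \emph{construct} an SFT means to provide such a pair $(D,P)$. Inclusion of SFTs is semi-decidable. Indeed, by compactness $\SFT(D,P)\subseteq\SFT(D',P')$ if and only if there is a finite $E\supseteq D'$ such that every pattern on $E$ that obeys $P$ on all sets $uD\subseteq E$ restricts to an element of $P'$.

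A continuous map between subshifts that commutes with translations has the form $\varphi(x)_u=f(\tau^u(x)|_E)$ for a finite $E$, and it is given by the \emph{local rule} $f$. Intersections of SFTs, and their pre-images and graphs under such maps, can be constructed directly from the definitions. So can the result of relabelling the cells by an automorphism of $\Gamma$.

\subsection*{Group shifts and group cellular automata}

Let $G$ be a finite group. A \emph{group shift} is a subshift of $G^\Gamma$ that is a subgroup for the cell-wise product. We write $\id$ for the identity of $G$ and of any group of configurations, and we say that $x$ is \emph{trivial on} $E$ if $x|_E=\id$. A \emph{group shift homomorphism} is a continuous group homomorphism that commutes with translations. One that maps a group shift into itself is a \emph{group cellular automaton}.

\begin{theorem}[\cite{KS,Schmidt}]
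\label{thm:dcc}
Every group shift in $G^\Gamma$ is of finite type, and every decreasing sequence of group shifts in $G^\Gamma$ is eventually constant.
\end{theorem}

If a group shift is given as $X=\SFT(D,P)$, we may assume that $P$ is a subgroup of $G^D$. Indeed $X=\SFT(D,X|_D)$, so we find a suitable subgroup $P'$ by semi-deciding $X=\SFT(D,P')$ for all subgroups $P'$ in parallel.

We call $\Gamma$ \emph{poly-$\Z$ of dimension $d$} if it has generators $g_1,\dots,g_d$ such that, with $\Gamma_i=\langle g_1,\dots,g_i\rangle$ and $\Gamma_0=\{e\}$, each $\Gamma_{i-1}$ is normal in $\Gamma_i$ with infinite cyclic quotient. Every cell is then uniquely of the form
\[
u=g_d^{n_d}\cdots g_1^{n_1},
\]
and the group operations are computable in the \emph{coordinates} $n_i\in\Z$. The basic example is $\Z^d$.

Every virtually polycyclic $\Gamma$ has a poly-$\Z$ subgroup $\Delta$ of finite index. Let $L$ be a set of right coset representatives. The map $x\mapsto((x_{ul})_{l\in L})_{u\in\Delta}$ is an isomorphism of topological groups $G^\Gamma\to(G^L)^\Delta$, and it matches the configurations of finite support on the two sides. It effectively turns group shifts and group cellular automata over $\Gamma$ into ones over $\Delta$, and it changes none of the properties of $F$ studied below. \emph{From now on we therefore assume that $\Gamma$ is poly-$\Z$.}

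\subsection*{One-dimensional group shifts}

Let $\sigma$ be a continuous automorphism of a compact metrizable group $Y$, and let $h(Y)$ denote its topological entropy. If $N$ is a closed normal subgroup with $\sigma(N)=N$, then
\begin{equation}
\label{eq:addition}
h(Y)=h(N)+h(Y/N).
\end{equation}
This is Yuzvinskii's addition formula; see \cite[Theorem~19]{Bowen}. A \emph{finite factor} of $Y$ is a continuous homomorphism $\theta$ from $Y$ onto a finite group $Q$ such that $\sigma(\ker\theta)=\ker\theta$. Then $\sigma$ induces an automorphism of $Q$.

For a group shift $T$ over $\Z$ we take $\sigma(z)_n=z_{n+1}$, and we put
\[
q(T)=\bigl|\{z_{-1}\mid z\in T\text{ is trivial on }\N\}\bigr|,\qquad \N=\{0,1,2,\dots\}.
\]
The following facts are classical; see~\cite{Kitchens,Willis}.

\begin{lemma}
\label{lem:onedim}
Let $T$ be a given group shift over $\Z$.
\begin{enumerate}
\item[(a)] The number $q(T)$ is computable, and $h(T)=\log q(T)$.
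\item[(b)] There is an open normal subgroup $T^\circ$ of $T$ that is a mixing SFT. One can compute $k(T)\geq1$ such that $\sigma^{k(T)}$ induces the identity on every finite factor of $T$.
\item[(c)] If $T$ is mixing, then $z\mapsto\sigma^k(z)z^{-1}$ maps $T$ onto $T$ for every $k\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $m\geq 1$ such that $T$ is defined by words of length $m+1$.

(a) The kernel of the restriction $T|_{[-1,n)}\to T|_{[0,n)}$ has order $q(T)$ for all $n\geq m$, because a word that ends in $m$ identities can be continued by identities. Both statements follow.

(b) Recode $T$ as the set of bi-infinite paths in the graph with vertex group $V=T|_{[0,m)}$ and edge group $T|_{[0,m]}$. The maps sending an edge to its two ends are surjective homomorphisms. So all in-degrees and out-degrees are equal, and every connected component is strongly connected. Let $V^\circ$ be the component of $\id$. As there is a loop at $\id$, for large $n$ the set $V^\circ$ consists of the endpoints of the paths of length $n$ from $\id$. These paths form a normal subgroup of the group of all paths of length $n$, so $V^\circ$ is a normal subgroup of $V$. The set $T^\circ=\{z\mid z_0\in V^\circ\}$ is thus an open normal subgroup. It is the set of paths in a strongly connected graph with a loop, so it is a mixing SFT.

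The image of $T^\circ$ in a finite factor is finite and mixing, hence trivial. So every finite factor of $T$ is a factor of $T/T^\circ$, and we can take $k(T)=|V|!$.

(c) The map is a sliding block code whose non-empty fibres are cosets of the finite group of fixed points of $\sigma^k$. Finite-to-one codes on irreducible SFTs preserve entropy, and a proper subshift of an irreducible SFT has smaller entropy \cite[Theorem~8.1.16 and Corollary~4.4.9]{LM}.
\end{proof}

\section{Algorithms for group shifts}
\label{sec:shifts}

We describe a group shift by listing, for each cell, the values that can occur there when all earlier cells are constrained. The aim of this section is to compute the whole of this infinite list.

\subsection*{Notations for the order of the cells}

Well-order $\Z$ by $0\prec1\prec-1\prec2\prec-2\prec\cdots$. Well-order $\Gamma$ lexicographically by coordinates, with $n_d$ the most significant, and denote this order by $\prec$ as well. The set $I(n)=\{m-n\mid m\prec n\}$ is the interval $[1-2n,-1]$ for $n>0$, the interval $[1,2|n|]$ for $n<0$, and empty for $n=0$. Since $\Gamma_{i-1}$ is normal in $\Gamma_i$, a cell $u$ with coordinates $n_1,\dots,n_d$ satisfies
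\begin{equation}
\label{eq:past}
\Past(u):=\{u^{-1}v\mid v\prec u\}=\bigcup_{i=1}^d\ \bigcup_{m\in I(n_i)}g_i^m\Gamma_{i-1}.
\end{equation}
We shall use transfinite induction on the initial segments $J$ of $\Gamma$. A non-empty $J$ either has a greatest element (the successor case) or is the union of the chain of smaller initial segments (the limit case).

For $r\geq1$ let $[n]_r$ be the integer in $[-r,r]$ closest to $n$, and let $[u]_r$ be the cell with coordinates $[n_i]_r$. By~\eqref{eq:past} we have $\Past([u]_r)\subseteq\Past(u)$. To \emph{tabulate} a family $(K_u)_{u\in\Gamma}$ means to compute an $r\geq1$ such that $K_u=K_{[u]_r}$ for all $u$, together with the finitely many objects $K_{[u]_r}$. A value taken at a cell with some $|n_i|\geq r$ is then taken infinitely often, and only finitely many cells have all $|n_i|<r$. So a table tells us how many times each value occurs.

\subsection*{Notations for slices and leading groups}

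Suppose $d\geq1$, and write $g=g_d$ and $\Gamma'=\Gamma_{d-1}$. For an interval $I\subseteq\Z$ let $S_I=\bigcup_{i\in I}\Gamma'g^i$. For finite $I$ we identify $G^{S_I}$ with $(G^I)^{\Gamma'}$ through $z\mapsto((z_{vg^i})_{i\in I})_{v\in\Gamma'}$. The \emph{slice} $X|_{S_I}$ of a group shift $X$ is then a group shift over $\Gamma'$. Restriction to a subinterval is a group shift homomorphism. The translation $\tau^g$ maps $G^{S_I}$ onto $G^{S_{I-1}}$, and
\[
\tau^g(z)_{vg^{i-1}}=z_{(gvg^{-1})g^i},
\]
so it only relabels the cells by an automorphism of $\Gamma'$.

Fix a subgroup $H\leq G$, not necessarily normal. We say that $x$ is \emph{in $H$ on $E$} if $x_v\in H$ for all $v\in E$. The \emph{leading groups} of $X$ are
\[
K_u(X,H)=\{x_u\mid x\in X,\ x_v\in H\text{ for all }v\prec u\}\leq G.
\]
By translation invariance, $K_u(X,H)$ is also the set of values $x_e$ of those $x\in X$ that are in $H$ on $\Past(u)$. To reach these groups one dimension at a time, define
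\[
\partial_nX=\{x|_{\Gamma'}\mid x\in X\text{ is in }H\text{ on }S_{I(n)}\}.
\]
This is a group shift over $\Gamma'$, so the operation can be repeated. From~\eqref{eq:past} we get
\begin{equation}
\label{eq:leading}
K_u(X,H)=\partial_{n_1}\partial_{n_2}\cdots\partial_{n_d}X.
\end{equation}

Finally, suppose that $G$ acts on a finite set $A$. Then $G^\Gamma$ acts cell-wise on $A^\Gamma$. For $a\in A$ we write $x\cdot a$ for the configuration $(x_ua)_{u\in\Gamma}$, and we call $X\cdot a=\{x\cdot a\mid x\in X\}$ an \emph{orbit} of $X$.

\subsection*{Effective constructions}

The next lemma collects the constructions we use. Parts (a) and (b), and part (d) for homomorphic images, are known: see~\cite{BK} for $\Z^d$ and~\cite{Salo} for polycyclic groups. Our applications depend on (c) and on the general form of (d), and one induction proves all four parts.

\begin{lemma}
\label{lem:main}
Let $\Gamma$ be poly-$\Z$ of dimension $d$, and let a group shift $X\subseteq G^\Gamma$ be given.
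\begin{enumerate}
\item[(a)] If $d\geq1$, one can construct $X|_{S_I}$ for any given finite interval $I$.
\item[(b)] One can compute $X|_E$ for any given finite $E\subseteq\Gamma$, and decide whether $X$ is contained in a given SFT.
\item[(c)] Given $H\leq G$ and $1\leq j\leq d$, one can construct each group shift $\partial_{n_j}\cdots\partial_{n_d}X$, and compute $r\geq1$ such that it depends only on $[n_j]_r,\dots,[n_d]_r$. In particular, one can tabulate the leading groups $K_u(X,H)$.
\item[(d)] For a given action of $G$ on a finite set $A$ and a given $a\in A$, the orbit $X\cdot a$ is an SFT that can be constructed. The same holds for the image of $X$ under a given group shift homomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=0$ a group shift is a subgroup of $G$ and there is nothing to prove. Let $d\geq1$. By the inductive hypothesis, images and equality tests are effective for group shifts over $\Gamma'$. So are intersections, pre-images and the maps $\tau^{g}$ and $\tau^{g^{-1}}$ between slices.

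Write $X=\SFT(D,P)$ with $P$ a subgroup. After translating $D$ we have $D\subseteq S_{[0,m]}$, where $m\geq1$ may be taken as large as we wish.

\medskip\noindent
\emph{Proof of (a).} It is enough to construct $X|_{S_{[0,m]}}$. The set
\[
R_0=\{z\in G^{S_{[0,m]}}\mid\tau^v(z)|_D\in P\text{ for all }v\in\Gamma'\}
\]
is a group shift over $\Gamma'$, and $x\in X$ if and only if $\tau^{g^i}(x)|_{S_{[0,m]}}\in R_0$ for all $i\in\Z$. Write $z\to z'$ if $\tau^g(z)$ and $z'$ agree on $S_{[0,m-1]}$. Let $R_{n+1}$ consist of those $z\in R_n$ that have both a successor and a predecessor in $R_n$. It is the intersection of $R_n$ with the pre-images of two translated restrictions of $R_n$, so it is a group shift that we can construct.

By Theorem~\ref{thm:dcc} we find $n$ with $R_{n+1}=R_n$. Every $z\in R_n$ then lies on a bi-infinite path in $R_n$. The terms of this path fit together to a configuration of $X$, so $R_n\subseteq X|_{S_{[0,m]}}$. Conversely, no element of $X|_{S_{[0,m]}}$ is ever removed. Hence $R_n=X|_{S_{[0,m]}}$.

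\medskip\noindent
\emph{Proof of (b).} Choose $I$ with $E\subseteq S_I$, construct $X|_{S_I}$, and apply (b) in dimension $d-1$. For the second statement, $X\subseteq\SFT(D',P')$ if and only if $X|_{D'}\subseteq P'$.

\medskip\noindent
\emph{Proof of (c).} We construct $\partial_nX$ from the slice over the interval $I(n)\cup\{0\}$ by an intersection and a restriction. We must also find out when these group shifts stop changing. For $n\geq0$ let
\[
W_n=\{x|_{S_{[0,m-1]}}\mid x\in X\text{ is in }H\text{ on }S_{[-n,-1]}\}.
\]
This is a decreasing sequence of group shifts over $\Gamma'$, which can be constructed in the same way.

\begin{claim}
\label{claim:stable}
If $W_{s+1}=W_s$, then $W_n=W_s$ for all $n\geq s$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:stable}]
It suffices to show that $W_{n+1}=\Phi(W_n)$ for an operator $\Phi$ that does not depend on $n$. Put
\[
\Phi(W)=\{y|_{S_{[0,m-1]}}\mid y\in X\text{ is in }H\text{ on }S_{\{-1\}}\text{ and }y|_{S_{[-1,m-2]}}\in\tau^g(W)\}.
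\]
The set $\tau^g(W_n)$ consists of the restrictions to $S_{[-1,m-2]}$ of those $x\in X$ that are in $H$ on $S_{[-n-1,-2]}$. This gives $W_{n+1}\subseteq\Phi(W_n)$.

Conversely, take $y$ as in the definition of $\Phi(W_n)$, and such an $x$ that agrees with $y$ on $S_{[-1,m-2]}$. Let $z$ equal $x$ on $S_{(-\infty,m-2]}$ and $y$ on $S_{[-1,\infty)}$. Each set $uD$ lies in some $S_{[i,i+m]}$, hence in one of these two regions. So $z\in X$. As $z$ is in $H$ on $S_{[-n-1,-1]}$, we get $y|_{S_{[0,m-1]}}\in W_{n+1}$.
\end{proof}

An $s\geq1$ with $W_{s+1}=W_s$ exists by Theorem~\ref{thm:dcc}, and we find it by search. For $n>0$ we have $\partial_nX=W_{2n-1}|_{\Gamma'}$, so $\partial_nX$ is constant for $n\geq s$. The same argument with $g^{-1}$ in place of $g$ handles negative $n$. We obtain $r_0$ with $\partial_nX=\partial_{[n]_{r_0}}X$ for all $n$. If $j<d$, apply (c) in dimension $d-1$ to each of these $2r_0+1$ group shifts. Take for $r$ the maximum of $r_0$ and the bounds so obtained. The last statement of (c) follows from~\eqref{eq:leading}.

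\medskip\noindent
\emph{Proof of (d).} Let $H$ be the stabilizer of $a$, and tabulate $K_u=K_u(X,H)$ with bound $r$. Consider one of the finitely many cells $w$ with $w=[w]_r$. By compactness there is a finite $E_w\subseteq\Past(w)$ such that
\begin{equation}
\label{eq:witness}
x\in X\text{ is in }H\text{ on }E_w\quad\Longrightarrow\quad x_e\in K_w.
\end{equation}
We know $K_w$, so by (b) we can find such a set. Let $E$ be the union of $\{e\}$ and all the $E_w$, and put
\[
Z=\SFT\bigl(E,(X|_E)\cdot a\bigr).
\]
This SFT can be constructed, contains $X\cdot a$, and is invariant under the action of $X$. We show that it equals $X\cdot a$.

\begin{claim}
\label{claim:lead}
If $z\in Z$ and $z_v=a$ for all $v\prec u$, then $z_u\in K_ua$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:lead}]
Choose $x\in X$ such that $\tau^u(z)$ and $x\cdot a$ agree on $E$, and let $w=[u]_r$. Since $E_w\subseteq\Past(w)\subseteq\Past(u)$, the configuration $x$ is in $H$ on $E_w$. By~\eqref{eq:witness} we have $x_e\in K_w=K_u$, and $z_u=x_ea$.
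\end{proof}

Let $z\in Z$. We prove by induction on the initial segment $J$ that the closed set $B_J$ of all $x\in X$ with $(x\cdot a)|_J=z|_J$ is non-empty. We have $B_\emptyset=X$, and the limit case follows from compactness. If $J$ has a greatest element $u$, take $x\in B_{J\setminus\{u\}}$. Then $x^{-1}\cdot z\in Z$ equals $a$ in all cells before $u$. By Claim~\ref{claim:lead} and the definition of $K_u$, there is $y\in X$ such that $y\cdot a$ agrees with $x^{-1}\cdot z$ on $J$. So $xy\in B_J$. The case $J=\Gamma$ gives $z\in X\cdot a$.

Finally, let $\varphi:X\to G_1^\Gamma$ be a group shift homomorphism. Let $G\times G_1$ act on $G_1$ by left multiplication with the second component. Then $\varphi(X)$ is the orbit of $\id$ under the graph of $\varphi$.
\end{proof}

We record two consequences. In the first one the set constructed need not be a group.

\begin{corollary}
\label{cor:twisted}
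Given a group shift $X$ and group shift homomorphisms $\varphi,\psi:X\to G_1^\Gamma$, the set $\{\varphi(x)\psi(x)^{-1}\mid x\in X\}$ is an SFT that can be constructed. One can decide whether it contains a given group shift.
\end{corollary}

\begin{proof}
Let $G\times G_1\times G_1$ act on $G_1$ by $(b_0,b_1,b_2)a=b_1ab_2^{-1}$. The set is the orbit of $\id$ under the group shift $\{(x,\varphi(x),\psi(x))\mid x\in X\}$. Apply parts (d) and (b) of Lemma~\ref{lem:main}.
\end{proof}

\begin{corollary}
\label{cor:order}
One can decide whether a given group shift $X$ is finite, and if so compute its order.
\end{corollary}

\begin{proof}
The kernel of the restriction $X|_{\{v\mid v\preceq u\}}\to X|_{\{v\mid v\prec u\}}$ is isomorphic to $K_u(X,\{\id\})$. The order of any $X|_J$, taken in $\N\cup\{\infty\}$, is the supremum of the orders of its restrictions to finite sets. Induction on initial segments therefore gives $|X|=\prod_u|K_u(X,\{\id\})|$. This product can be evaluated from the table of leading groups.
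\end{proof}

\section{Algorithms for group cellular automata}
\label{sec:ca}

Throughout this section $F$ is a given group cellular automaton on a given group shift $X\subseteq G^\Gamma$. As in~\cite{BK}, we can construct $F(X)$ and $\ker F$, and so decide surjectivity and injectivity. By Theorem~\ref{thm:dcc} we can also find $s$ with $F^{s+1}(X)=F^s(X)$, and construct the \emph{limit set} $\Omega=F^s(X)$.

\subsection*{Space-time diagrams and their columns}

A \emph{space-time diagram} is a configuration $y\in G^{\Gamma\times\Z}$ whose rows $y^{(n)}=(y_{(u,n)})_{u\in\Gamma}$ lie in $X$ and satisfy $y^{(n+1)}=F(y^{(n)})$ for all $n\in\Z$. These are local conditions, so the space-time diagrams form a group shift $Y$ that we can construct. Let $\sigma(y)^{(n)}=y^{(n+1)}$ and $\rho(y)=y^{(0)}$. Then $\rho\circ\sigma=F\circ\rho$ and $\rho(Y)=\Omega$. For finite $D\subseteq\Gamma$ the \emph{trace} $T_D=Y|_{D\times\Z}$ is a group shift over $\Z$ with alphabet $G^D$. Entropies and finite factors of $Y$ and of its restrictions always refer to $\sigma$.

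The \emph{column} of $y$ at $u$ is $(y_{(u,n)})_{n\in\Z}$. Let $Y_u$ consist of the $y\in Y$ whose columns at all $v\prec u$ are trivial. Let $Y_u^+$ consist of the $y\in Y_u$ whose column at $u$ is trivial too. These groups form a chain of closed, normal, $\sigma$-invariant subgroups of $Y$, and
\begin{equation}
\label{eq:filtration}
Y_e=Y,\qquad Y_u=\bigcap_{v\prec u}Y_v^+\quad(u\neq e),\qquad\bigcap_{u\in\Gamma}Y_u^+=\{\id\}.
\end{equation}
The \emph{column shift} $C_u\subseteq G^\Z$ is the set of columns at $u$ of the elements of $Y_u$. It is a group shift, and $C_u\cong Y_u/Y_u^+$ by an isomorphism that commutes with $\sigma$.

\begin{lemma}
\label{lem:columns}
One can tabulate the column shifts $(C_u)_{u\in\Gamma}$.
\end{lemma}

\begin{proof}
The group $\Gamma\times\Z$ is poly-$\Z$ with generators $g_0,g_1,\dots,g_d$, where $g_0$ generates the time axis. Take $H=\{\id\}$. By~\eqref{eq:past} and translation invariance, $C_u=\partial_{n_1}\cdots\partial_{n_d}Y$, a group shift over $\langle g_0\rangle$. Apply Lemma~\ref{lem:main}(c).
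\end{proof}

\begin{example}
\label{ex:xor}
Let $X=\F_2^\Z$ and $F(x)_i=x_i+x_{i+1}$. In a space-time diagram, the column at $i+1$ is the sequence of differences of the column at $i$. So $C_0=\F_2^\Z$, while $C_i=\{0^\Z\}$ for $i>0$ and $C_i=\{0^\Z,1^\Z\}$ for $i<0$.
\end{example}

\subsection*{Transitivity and mixing}

The automaton $F$ is \emph{transitive} if for all non-empty open $U,V\subseteq X$ there is $n\geq0$ with $F^n(U)\cap V\neq\emptyset$. It is \emph{mixing} if this holds for all large $n$. The automaton of Example~\ref{ex:xor} is mixing although infinitely many of its column shifts are not, so we cannot test the columns one by one. We use them to compute
\[
k=\operatorname{lcm}\{k(C_u)\mid u\in\Gamma\},
\]
which is possible by Lemmas~\ref{lem:onedim}(b) and~\ref{lem:columns}. The equivalence of the first three conditions below is classical. The last condition is the one that can be tested.

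\begin{lemma}
\label{lem:lang}
The following are equivalent:
\begin{enumerate}
\item[(i)] $F$ is mixing;
\item[(ii)] $F$ is transitive;
\item[(iii)] $F$ is surjective and every finite factor of $Y$ is trivial;
\item[(iv)] $F$ is surjective and $X=\{F^k(x)x^{-1}\mid x\in X\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an observation. Suppose that $F$ is surjective, so that $\rho(Y)=X$. Let $\theta:Y\to Q$ be a finite factor, and let $\alpha$ be the automorphism of $Q$ induced by $\sigma$. The open subgroup $\ker\theta$ contains, for some $n$, all diagrams that are trivial at times $\geq-n$. Being $\sigma$-invariant, it contains all diagrams that are trivial at times $\geq0$, and these form $\ker\rho$. Hence $\theta=\chi\circ\rho$ for a continuous surjective homomorphism $\chi:X\to Q$, and
\begin{equation}
\label{eq:chi}
\chi\circ F=\alpha\circ\chi.
\end{equation}

(i)$\Rightarrow$(ii) is clear.

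(ii)$\Rightarrow$(iii). If some $x\in X$ is not in $F(X)$, take disjoint open neighbourhoods $U$ of $\id$ and $V$ of $x$ with $V\cap F(X)=\emptyset$. No $F^n(U)$ meets $V$, which contradicts (ii). So $F$ is surjective. For any finite factor, \eqref{eq:chi} shows that $F$ maps the clopen set $\ker\chi$ into itself. By transitivity $\ker\chi=X$, so $Q$ is trivial.

(iii)$\Rightarrow$(i) and (iv). For each finite $D$ the group $T_D/T_D^\circ$ is a finite factor of $Y$, so $T_D=T_D^\circ$ is mixing. Since $\rho(Y)=X$, the symbols that occur in $T_D$ are exactly the elements of $X|_D$. Thus for $p,p'\in X|_D$ and all large $n$ there is $x\in X$ with $x|_D=p$ and $F^n(x)|_D=p'$. This proves (i). By Lemma~\ref{lem:onedim}(c), every $p\in X|_D$ is the symbol at time $0$ of $\sigma^k(z)z^{-1}$ for some $z\in T_D$. Lift $z$ to $y\in Y$ and let $x=\rho(y)$. Then $F^k(x)x^{-1}$ restricts to $p$. So the set in (iv) is dense in $X$, and as it is compact it equals $X$.

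(iv)$\Rightarrow$(iii). Suppose that $\theta:Y\to Q$ is a non-trivial finite factor. By compactness, taking images under $\theta$ commutes with intersecting a chain of closed sets. By the last equality in~\eqref{eq:filtration} there is a cell $u$ with $\theta(Y_u^+)\neq Q$. Take the least such cell. The other two equalities give $\theta(Y_u)=Q$.

The proper subgroup $\theta(Y_u^+)$ of $Q$ is normal and $\alpha$-invariant. Dividing by it, we may assume that $\theta(Y_u^+)=\{\id\}$, while $Q$ is still non-trivial. Now $Q$ is a finite factor of $Y_u/Y_u^+\cong C_u$, so $\alpha^k$ is the identity by the choice of $k$. By~\eqref{eq:chi}, every $F^k(x)x^{-1}$ lies in the proper subgroup $\ker\chi$. This contradicts (iv).
\end{proof}

\begin{theorem}
\label{thm:transitive}
It is decidable whether a given group cellular automaton on a given group shift is transitive, and whether it is mixing.
\end{theorem}

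\begin{proof}
Compute $k$ and test condition (iv) of Lemma~\ref{lem:lang}. Surjectivity is decidable. The second half of (iv) is decided by Corollary~\ref{cor:twisted}, with $\varphi=F^k$ and $\psi$ the identity map.
\end{proof}

\subsection*{Pre-injectivity}

The automaton $F$ is \emph{pre-injective} if distinct configurations that differ in finitely many cells always have distinct images. Call a configuration \emph{finite} if it is trivial outside a finite set. Then $F$ is pre-injective if and only if $\id$ is the only finite configuration in $\ker F$.

Here we use the standard left-invariant total order of a poly-$\Z$ group: $u<v$ if the most significant non-zero coordinate of $u^{-1}v$ is positive. The next lemma is a form of the well-known link between homoclinic points and positive entropy (see~\cite{LS,ST}), arranged so that both alternatives have finite certificates.

\begin{lemma}
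\label{lem:homoclinic}
For a group shift $N\subseteq G^\Gamma$ exactly one of the following holds:
\begin{enumerate}
\item[(A)] $N$ contains a finite configuration other than $\id$;
\item[(B)] there is a finite $E\subseteq\{v\mid v<e\}$ such that every $x\in N$ that is trivial on $E$ has $x_e=\id$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (A) holds, translate the finite configuration so that its $<$-least non-trivial cell is $e$. This shows that (B) fails.

Suppose that (B) fails. By compactness some $x\in N$ is trivial on $\{v\mid v<e\}$ and has $x_e\neq\id$. By translation, for every $u$ some element of $N$ is non-trivial at $u$ and trivial at all $v<u$. Let $E$ be any finite set, and add its cells one at a time in increasing order. At each step the restriction map has a non-trivial kernel, so $N|_E$ has at least $2^{|E|}$ elements.

Write $N=\SFT(D,P)$ with $e\in D$. Since $\Gamma$ is amenable, we can choose $E$ so that $B=ED^{-1}D\setminus E$ satisfies $|G|^{|B|}<2^{|E|}$. Then two elements of $N$ agree on $B$ and differ on $E$. Their quotient $z\in N$ is trivial on $B$ but not on $E$. Let $z'$ equal $z$ on $E$ and $\id$ elsewhere. If a set $uD$ meets $E$, it lies in $E\cup B$, where $z'$ agrees with $z$. If it does not meet $E$, then $z'$ is trivial on it. So $z'\in N$, and (A) holds.
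\end{proof}

\begin{theorem}
\label{thm:preinjective}
It is decidable whether a given group cellular automaton on a given group shift is pre-injective.
\end{theorem}

\begin{proof}
Construct $N=\ker F$ and search in parallel for witnesses of (A) and of (B). Membership of a finite configuration in $N$ takes finitely many local checks. A candidate $E$ for (B) is tested by computing $N|_{E\cup\{e\}}$. Exactly one search succeeds, and $F$ is pre-injective if and only if it is the second.
\end{proof}

\subsection*{Entropy}

The \emph{topological entropy} of $F$ is
\[
h(F)=\sup_D\lim_{n\to\infty}\frac1n\log\bigl|\{(F^i(x)|_D)_{0\leq i<n}\mid x\in X\}\bigr|,
\]
where $D$ runs over the finite sets of cells. Since $F^s(X)=\Omega$, restricting $x$ to $\Omega$ changes the count by a factor of at most $|G|^{s|D|}$. Hence $h(F)=\sup_Dh(T_D)=h(Y)$.

\begin{theorem}
\label{thm:entropy}
For every group cellular automaton $F$ on a group shift,
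\[
h(F)=\sum_{u\in\Gamma}\log q(C_u).
\]
It is decidable whether $h(F)$ is finite. If it is, then $\exp h(F)$ is an integer that can be computed.
\end{theorem}

\begin{proof}
We show that $h(Y|_{J\times\Z})=\sum_{u\in J}h(C_u)$ for every initial segment $J$. Both sides vanish for $J=\emptyset$. If $J$ has a greatest element $u$, the kernel of the restriction $Y|_{J\times\Z}\to Y|_{(J\setminus\{u\})\times\Z}$ is a copy of $C_u$, and we apply~\eqref{eq:addition}. In the limit case, $h(Y|_{J\times\Z})$ is the supremum of $h(T_D)$ over finite $D\subseteq J$, and each such $D$ lies in a smaller initial segment. So both sides are the suprema of their values on smaller segments.

Taking $J=\Gamma$ and using Lemma~\ref{lem:onedim}(a) gives the formula. The sum can be evaluated from the table of Lemma~\ref{lem:columns}.
\end{proof}

\subsection*{Expansivity and positive expansivity}

The automaton $F$ is \emph{expansive} if it is bijective and, for some finite $D$, the sequence $(F^n(x)|_D)_{n\in\Z}$ determines $x$. It is \emph{positively expansive} if, for some finite $D$, the sequence $(F^n(x)|_D)_{n\geq0}$ determines $x$.

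\begin{example}
\label{ex:ledrappier}
Let $X\subseteq\F_2^{\Z^2}$ be Ledrappier's shift, defined by $x_{i,j}+x_{i+1,j}+x_{i,j+1}=0$, and let $F=\tau^{(1,1)}$. The contents of the diagonals $i-j=0$ and $i-j=1$ can be chosen freely and determine $x$. So $F$ is expansive with entropy $\log4$. On a non-trivial two-dimensional full shift no group cellular automaton is expansive or has finite positive entropy; see~\cite{CDKM}.
\end{example}

Call $Y$ \emph{narrow} if the restriction $Y\to T_D$ is injective for some finite $D$.

\begin{lemma}
\label{lem:narrow}
$Y$ is narrow if and only if all but finitely many of the column shifts $C_u$ are trivial.
\end{lemma}

\begin{proof}
Let $D=\{u\mid C_u\neq\{\id\}\}$. The first non-trivial column of any $y\in Y\setminus\{\id\}$ is at a cell of $D$. So if $D$ is finite, then $Y\to T_D$ is injective. If $D$ is infinite, it contains a sequence $u_1\prec u_2\prec\cdots$, and $Y_{u_1}\supsetneq Y_{u_2}\supsetneq\cdots$. An injective restriction of $Y$ to a trace would map these groups to a strictly decreasing sequence of group shifts over $\Z$. This contradicts Theorem~\ref{thm:dcc}.
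\end{proof}

\begin{lemma}
\label{lem:positive}
$F$ is positively expansive if and only if $Y$ is narrow, $\ker F$ is finite, and $h(F)=\log|\Omega\cap\ker F|$.
\end{lemma}

\begin{proof}
Let $N_D$ be the group of all $x\in X$ such that $F^n(x)$ is trivial on $D$ for every $n\geq0$. Positive expansivity means that some $N_D$ is trivial. For such a $D$, the restrictions $Y\to T_D$ and $\ker F\to G^D$ are injective. So for both implications we may assume that $\ker F$ is finite, and fix $D$ such that $Y\to T_D$ is injective. For the forward implication we choose $D$ with $N_D=\{\id\}$.

Let $W$ be the group of diagrams that are trivial on $D\times\N$, and let $K=\ker\rho\subseteq W$. Both are closed normal subgroups of $Y$, with $\sigma W\subseteq W$ and $\sigma K\subseteq K$. We have $W/K\cong\rho(W)=N_D\cap\Omega$. Reading the row at time $-1$ gives
\[
[W:\sigma W]=q(T_D)=\exp h(F),\qquad[K:\sigma K]=|\Omega\cap\ker F|.
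\]
If $N_D$ is trivial, then $W=K$ and the two indices agree. This proves the forward implication.

Conversely, suppose that both indices equal $q$. Since $Y\to T_D$ is injective, $\bigcap_{n\geq0}\sigma^nW=\{\id\}$. The subgroup $\sigma K$ is open in $K$, so $K\setminus\sigma K$ is a compact set that avoids $\id$. It is therefore disjoint from $\sigma^cW$ for some $c\geq0$. Any $y\in K\setminus\sigma^nK$ lies in $\sigma^j(K\setminus\sigma K)$ for some $0\leq j<n$, hence outside $\sigma^{j+c}W\supseteq\sigma^{n+c}W$. Thus
\[
K\cap\sigma^{n+c}W\subseteq\sigma^nK\qquad\text{for all }n\geq0.
\]
The group $W/\sigma^{n+c}W$ has order $q^{n+c}$, and by this inclusion the image of $K$ in it has order at least $q^n$. So the subgroups $K\cdot\sigma^{n+c}W$ have index at most $q^c$ in $W$. They decrease with $n$, and by compactness their intersection is $K$. Hence $N_D\cap\Omega\cong W/K$ is finite.

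From $F^s(X)=F^s(\Omega)$ we get $X=\Omega\cdot\ker F^s$. Since $\ker F^s$ is finite, $\Omega$ has finite index in $X$, and so $N_D$ is finite. Enlarge $D$ to a finite set $D'$ on which no element of $N_D\setminus\{\id\}$ is trivial. Then $N_{D'}=\{\id\}$.
\end{proof}

\begin{theorem}
\label{thm:expansive}
It is decidable whether a given group cellular automaton on a given group shift is expansive, and whether it is positively expansive.
\end{theorem}

\begin{proof}
Narrowness of $Y$ is decidable by Lemmas~\ref{lem:columns} and~\ref{lem:narrow}. By definition, $F$ is expansive if and only if it is bijective and $Y$ is narrow. The other two conditions of Lemma~\ref{lem:positive} are decided by Corollary~\ref{cor:order} and Theorem~\ref{thm:entropy}.
\end{proof}

\subsection*{Strong transitivity}

In this part $\Gamma=\Z^d$. The automaton $F$ is \emph{strongly transitive} if $\bigcup_{n\geq0}F^n(U)=X$ for every non-empty open $U\subseteq X$. Let $\Nil(F)=\bigcup_{n\geq0}\ker F^n$, a normal subgroup of $X$. A \emph{quotient} of $F$ consists of a group shift homomorphism $\varphi$ from $X$ onto a group shift $X_1$, and a group cellular automaton $F_1$ on $X_1$ with $\varphi\circ F=F_1\circ\varphi$. We call $X_1$ \emph{linear} if its alphabet is the additive group $\F_p^l$ for some prime $p$ and some $l$.

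The following lemma is proved for full shifts in~\cite{CDMstrong}.

\begin{lemma}
\label{lem:strongbasic}
\begin{enumerate}
\item[(a)] $F$ is strongly transitive if and only if it is surjective and $\Nil(F)$ is dense.
\item[(b)] Let $(\varphi,F_1)$ be a quotient of $F$. If $F_1$ and $F|_{\ker\varphi}$ are strongly transitive, then so is $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A strongly transitive $F$ is transitive, hence surjective. Every non-empty open set has an image that contains $\id$, so it meets $\Nil(F)$. For the converse let $V$ be an open normal subgroup. By density $X=V\cdot\ker F^n$ for some $n$. By surjectivity $F^n$ then maps every coset of $V$ onto $X$, and such cosets form a base of the topology.

(b) Since $F_1$ and $F|_{\ker\varphi}$ are surjective, so is $F$. The closure $N$ of $\Nil(F)$ contains $\ker\varphi$. If $F_1^n(\varphi(x))=\id$, then $F^n(x)\in\ker\varphi$, so $F^n(x)=F^n(z)$ for some $z\in\ker\varphi$. Then $xz^{-1}\in\Nil(F)$, and $\varphi(x)\in\varphi(N)$. Thus the closed set $\varphi(N)$ contains $\Nil(F_1)$ and equals $X_1$. Hence $N=X$.
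\end{proof}

We next show that part (b) reduces every positive instance to linear ones. Verbal subgroups of the alphabet are used for a similar purpose in~\cite{CDMtrans,CDMstrong}. We use closed verbal subgroups of $X$ itself. We need only their existence, and never have to compute them.

\begin{lemma}
\label{lem:linearquotient}
If $X\neq\{\id\}$ and $F$ is strongly transitive, then $F$ has a quotient $(\varphi,F_1)$ on a non-trivial linear group shift such that $F_1$ and $F|_{\ker\varphi}$ are strongly transitive.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the set of open normal subgroups $M$ of $X$ for which $X/M$ is a non-abelian simple group. Translations permute $\mathcal M$. We first prove that $\mathcal M$ is empty.

The intersection of the members of a translation orbit in $\mathcal M$ is a group shift. By Theorem~\ref{thm:dcc}, some union $\mathcal M_0$ of finitely many orbits has the same intersection as $\mathcal M$. By compactness, any $M\in\mathcal M$ contains an intersection $M_1\cap\dots\cap M_j$ with all $M_i\in\mathcal M_0$. Suppose that $M$ differs from every $M_i$. Then each $M_i$ maps onto $X/M$. As $X/M$ is perfect, so does the iterated commutator subgroup $[M_1,\dots,M_j]$. This is absurd, since that subgroup lies in $M_1\cap\dots\cap M_j\subseteq M$. Hence $\mathcal M=\mathcal M_0$ has finitely many orbits.

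Since $F$ is surjective, $M\mapsto F^{-1}(M)$ is an injection of $\mathcal M$ into itself. It commutes with translations, so it maps each orbit onto an orbit, and distinct orbits onto distinct orbits. It is therefore a bijection. Each $M\in\mathcal M$ is thus, for every $n$, of the form $F^{-n}(M')$, and so contains $\Nil(F)$. As $\Nil(F)$ is dense, $\mathcal M=\emptyset$.

The non-trivial profinite group $X$ has an open normal subgroup with simple quotient. By what we just proved, this quotient has prime order $p$. Let $V$ be the closed subgroup generated by all commutators and $p$-th powers in $X$. It is a proper normal subgroup and a group shift, and $F(V)=V$ because $F$ is surjective. The commutators and $p$-th powers of elements of the dense subgroup $\Nil(F)$ generate a dense subgroup of $V$, which lies in $\Nil(F)$. By Lemma~\ref{lem:strongbasic}(a), $F|_V$ is strongly transitive.

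The group $V$ is the intersection of the kernels of all continuous homomorphisms $\chi:X\to\F_p$. Each $\chi$ defines a group shift homomorphism $x\mapsto(\chi(\tau^u(x)))_{u\in\Z^d}$. By Theorem~\ref{thm:dcc}, finitely many of these have common kernel $V$. Together they form a homomorphism $\varphi:X\to(\F_p^l)^{\Z^d}$ with kernel $V$. The map that $F$ induces on $\varphi(X)\cong X/V$ is a group cellular automaton, and it inherits strong transitivity from $F$.
\end{proof}

For the linear case we use duality, as in~\cite{CDMstrong}. The dual module need not be free, so associated primes take the place of the factors of a characteristic polynomial.

\begin{lemma}
\label{lem:linear}
Strong transitivity is decidable when $X\subseteq(\F_p^l)^{\Z^d}$ is linear.
\end{lemma}

\begin{proof}
Let $M$ be the space of continuous linear forms $X\to\F_p$. It is a module over $R=\F_p[t,t_1^{\pm1},\dots,t_d^{\pm1}]$, where $t$ acts by composition with $F$ and the $t_i$ by composition with the unit translations. We can write down a finite presentation of $M$. Let $X=\SFT(D,P)$ with $P$ a subspace. The generators are the coordinate forms $\chi_1,\dots,\chi_l$ at the origin. The relations are a basis of the forms on $(\F_p^l)^D$ that vanish on $P$, and the $l$ equations that express $t\chi_i$ through a linear local rule of $F$.

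By duality, the annihilator of $\ker F^n$ is $t^nM$. So $\Nil(F)$ is dense if and only if $\bigcap_nt^nM=0$. By Krull's intersection theorem \cite[Theorem~10.17]{AM}, this intersection consists of the elements annihilated by some member of $1+tR$. The set of zero divisors on $M$ is the union of its associated primes. Hence $\Nil(F)$ is dense if and only if $\mathfrak p+tR\neq R$ for every associated prime $\mathfrak p$ of $M$.

The associated primes of a finitely presented module over a polynomial ring over $\F_p$ can be computed, and ideal membership in such a ring is decidable~\cite{Seidenberg,Rutman}. Since $R$ is an explicit quotient of such a ring, the last condition is decidable. So is surjectivity, and Lemma~\ref{lem:strongbasic}(a) applies.
\end{proof}

\begin{theorem}
\label{thm:strong}
It is decidable whether a given group cellular automaton on a given group shift over $\Z^d$ is strongly transitive.
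\end{theorem}

\begin{proof}
We may assume that $F$ is surjective. We give a semi-algorithm for each answer.

For the negative answer, search among the group shifts $N=\SFT(D,P)$, with $P$ a subgroup, for one with $N\subsetneq X$ and $F^{-1}(N)\subseteq N$. These conditions are decidable. Such an $N$ contains $\Nil(F)$, which is then not dense. Conversely, suppose that the closure $N$ of $\Nil(F)$ is not $X$. It is a group shift that contains $\ker F$, and $F(N)=N$ by surjectivity. So $F^{-1}(N)=N$, and the search succeeds.

For the positive answer, accept if $X$ is trivial. Otherwise guess local rules for a quotient $(\varphi,F_1)$ on a non-trivial linear group shift $\varphi(X)$. By Lemma~\ref{lem:main} we can verify the guess on finite patterns and construct $\varphi(X)$. Check with Lemma~\ref{lem:linear} that $F_1$ is strongly transitive, and repeat the procedure with $F|_{\ker\varphi}$. If some run accepts, then $F$ is strongly transitive by Lemma~\ref{lem:strongbasic}(b). If $F$ is strongly transitive, Lemma~\ref{lem:linearquotient} provides a good guess at every step. The successive kernels decrease strictly, so by Theorem~\ref{thm:dcc} this run reaches $\{\id\}$ and accepts.
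\end{proof}

A full shift with a strongly transitive group cellular automaton is abelian~\cite{CDMstrong}. The proof above shows that a group shift with such an automaton is solvable. It need not be abelian.

\begin{example}
\label{ex:heisenberg}
Let $G$ be $\F_2^3$ with the product $(a,b,c)(a',b',c')=(a+a',b+b',c+c'+ab')$. The configurations of the form $x_{i,j}=(a_i,b_j,c_{i,j})$ make up a non-abelian group shift $X\subseteq G^{\Z^2}$. Define
\[
F(x)_{i,j}=(a_i+a_{i+1},\ b_j+b_{j+1},\ c_{i,j}+c_{i+1,j}+c_{i,j+1}+c_{i+1,j+1}).
\]
This is a homomorphism, because the rule in the third component sends the array $(a_ib'_j)$ to the array $((a_i+a_{i+1})(b'_j+b'_{j+1}))$. Each of the three components is surjective, so $F$ is surjective. In characteristic two we have $(1+\tau)^{2^n}=1+\tau^{2^n}$, so $F^{2^n}$ sends every configuration with period $2^n$ in both directions to $\id$. As $n$ varies, these configurations are dense in $X$. Hence $F$ is strongly transitive.
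\end{example}

\begin{question}
\label{q:strong}
Is strong transitivity decidable for group cellular automata on group shifts over every polycyclic group?
\end{question}

\section{Conclusions}

Pre-injectivity, transitivity and mixing, the three properties left open in~\cite{BK}, are decidable for all group cellular automata on group shifts. The decidability and computability results of~\cite{CDMtrans,CDMexp,CDMstrong,CDKM} extend from full shifts to all group shifts, even though some of the structure theorems behind them do not.

The results have two limitations. Lemma~\ref{lem:linear} relies on commutative algebra, so we decide strong transitivity only over $\Z^d$, and Question~\ref{q:strong} remains open. Our searches terminate by compactness or by the descending chain condition, and we obtain no bounds on their running time. For full shifts of a fixed dimension, the polynomial-time algorithms of~\cite{CDMstrong,CDKM} remain preferable.

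\end{document}
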